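\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem*{Theorem*}{Theorem}

\newcommand\dfn{\bf}
\newcommand\CC{{\mathbb C}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\OO{{\mathcal O}}
\newcommand\DD{{\mathcal D}}
\newcommand\TT{{\mathcal T}}
\newcommand\LL{{\mathcal L}}
\newcommand\lb{{\mathfrak b}}
\newcommand\lp{{\mathfrak p}}
\newcommand\gl{{\mathfrak{gl}}}
\newcommand\sT{{\mathsf T}}
\newcommand\sU{{\mathsf U}}
\newcommand\hE{{\widehat E}}

\begin{document}
\pagestyle{plain}

\title{The Brauer loop scheme in $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knutson and Zinn-Justin proved that the multidegrees of the components
$E_\pi$ of the {\dfn Brauer loop scheme} make up the ground state of the
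Brauer loop model. We lift this theorem to equivariant $K$-theory, in
every size $N$ and for the full torus. The $K$-polynomials of the $E_\pi$
(times explicit monomials, if $N$ is odd) are the coordinates of a solution
of the trigonometric quantum Knizhnik--Zamolodchikov equation of the
Birman--Murakami--Wenzl algebra. For $N$ even this is the solution of
[Pasquier '05]. The multigraded Hilbert series of every $E_\pi$ is thereby
determined. For $N$ even we also compute the $K$-polynomial of the union of
the $E_\pi$, and show that this union is Cohen--Macaulay.

The main tool is a vanishing theorem for the braid group action of
[Bezrukavnikov--Riche '11], which we prove by wall crossing.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

\subsection{The varieties $E_\pi$ and their $K$-polynomials}

Write $N=2n+r$ with $r\in\{0,1\}$. Split an $N\times N$ complex matrix with
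zero diagonal as $M=R+L$, with $R$ upper and $L$ lower triangular. The
{\dfn Brauer loop scheme} of \cite{KZJ1} is
$$ E=\{M:\ R^2=0,\ \ RL+LR\text{ is upper triangular}\}. $$
A {\dfn link pattern} is an involution $\pi$ of $\ZZ/N$ with $r$ fixed
points; its $2$-cycles are drawn as chords of a disk. The closure $E_\pi$ of
$$ \big\{M\in E:\ (M^2)_{ii}=(M^2)_{jj}\iff j\in\{i,\pi(i)\}\big\}, $$
taken reduced, is a component of $E$ of dimension $\lfloor N^2/2\rfloor$
\cite[theorem 3]{KZJ1}.

Give the coordinate $M_{ij}$ the weight $az_i/z_j$ if $i<j$, and $bz_i/z_j$
if $i>j$. The {\dfn $K$-polynomial} $K_\pi$ is the multigraded Hilbert series
of $E_\pi$ divided by that of the space of all $M$. It is the equivariant
$K$-class of $\OO_{E_\pi}$, and its lowest order term at $a=b=z_i=1$ is the
multidegree of $E_\pi$. We put
$$ t=ab,\qquad z_{i+N}=(a/b)\,z_i,\qquad x_i=z_i/z_{i+1}, $$
and let $\tau_i$ exchange $z_i$ and $z_{i+1}$. By the cyclic symmetry of $E$,
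rotating $\pi$ by one step replaces each $z_i$ by $z_{i+1}$ in $K_\pi$.

For $N$ even, the maximally crossing pattern $\pi_0(i)=i+n$ gives a linear
space \cite[proposition 5]{KZJ1}, with
\begin{equation}\label{eq:K0}
 K_{\pi_0}=\prod_{i=1}^N\ \prod_{i<j<i+n}(1-az_i/z_j).
\end{equation}

\noindent{\it Example}: For $N=4$, the variety $E_{(12)(34)}$ is cut out by
$M_{23}$, $M_{41}$ and three quadrics, and
$$ K_{(12)(34)}=\Big(1-a\frac{z_2}{z_3}\Big)\Big(1-b\frac{z_4}{z_1}\Big)
 \Big(1-t-t\frac{z_3}{z_2}-a^2\frac{z_1}{z_4}
 +at\frac{z_1}{z_2}+at\frac{z_3}{z_4}\Big). $$

\subsection{The trigonometric $q$KZ equation}\label{ssec:qkz}

Let $N$ be even, and let $\LL_N$ be the Kauffman skein module of tangles in a
disk with $N$ boundary points, over ${\mathbb Q}(\sqrt a,\sqrt b)$. Let $e_i$
be the Temperley--Lieb operator at the points $i,i+1$, let $g_i$ be $\sqrt t$
times the positive crossing there, and let $\sigma$ be the rotation moving
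$i+1$ to $i$. We normalize the skein relations by
$$ g_i-tg_i^{-1}=(1-t)(1-e_i),\qquad g_ie_i=be_i,\qquad
 e_i^2=\frac{(1+a)(1-b)}{1-t}\,e_i. $$
Thus $\LL_N$ is a module over the Birman--Murakami--Wenzl algebra, whose
$R$-matrix is
$$ \check R_i(x)=
 \frac{(x-a)\big((1-t)x+(1-x)g_i\big)+(1-t)\,x(1-x)\,e_i}{(1-ax)(x-t)}. $$
The {\dfn $q$KZ equation}, for a Laurent polynomial $\Psi(z_1,\ldots,z_N)$
with values in $\LL_N$, is
\begin{equation}\label{eq:qkz}
 \tau_i\Psi=\check R_i(x_i)\Psi\quad(1\le i<N),\qquad
 \Psi(z_2,\ldots,z_{N+1})=\sigma\,\Psi(z_1,\ldots,z_N).
\end{equation}

We need coordinates on $\LL_N$. A basis is obtained by choosing, for each
link pattern, a diagram without closed loops and with as few crossings as
possible. A diagram with $c$ crossings is a combination of basis elements
with at most $c$ crossings, and only its own link pattern can contribute one
with exactly $c$ \cite[\S2.3 and theorem 4.2]{Mo}. So the coefficient
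$\varphi_0$ of $\pi_0$ is a linear form independent of the choices.

Let $s_i$ be the transposition $(i\ \ i{+}1)$, acting on link patterns by
conjugation. A {\dfn path} to $\pi$ is a sequence $(i_1,\ldots,i_l)$ in
$\ZZ/N$ with $\pi=s_{i_l}\cdots s_{i_1}\pi_0$, in which every step uncrosses
two chords. Its length $\ell(\pi)$ is the number of noncrossing pairs of
chords of $\pi$. Put
$$ \varphi_\pi=\varphi_0\,g_{i_1}\cdots g_{i_l}, $$
for any path that avoids at least one element of $\ZZ/N$. These forms are
well defined and are a basis of $\LL_N^*$ (lemma \ref{lem:basis}).

For $N$ odd we use the points $0,1,\ldots,N$ and the module $\LL_{N+1}$. The
$q$KZ equation is then (\ref{eq:qkz}) with $b^{-1}\sigma g_0$ in place of
$\sigma$; this operator rotates $1,\ldots,N$ and leaves $0$ where it is.

\subsection{Results}

Our main result combines theorems \ref{thm:even} and \ref{thm:odd}.

\begin{Theorem*}
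For $N$ even, the $q$KZ equation has a unique solution $\Psi^{(N)}$ whose
coordinate $\varphi_0(\Psi^{(N)})$ is the product (\ref{eq:K0}), and
$$ K_\pi=\varphi_\pi(\Psi^{(N)})\qquad\text{for every link pattern }\pi. $$
For $N$ odd, $\Psi^{(N)}=\lim_{z_0\to0}z_0^n\,\Psi^{(N+1)}(z_0,\ldots,z_N)$
solves the $q$KZ equation, and its coordinates in a suitable basis are the
$z^\pi K_\pi$. Here $z^\pi=\prod z_i$, the product being over the chords
$\{i,j\}$ of $\pi$, written with $p<i<j<p+N$ where $p\in\{1,\ldots,N\}$ is the
fixed point.
\end{Theorem*}

Taking lowest order terms at $a=b$ gives back the identity between
multidegrees and the Brauer loop polynomials of \cite{DFZJ}, which is the
main theorem of \cite{KZJ1}. Without setting $a=b$ one gets its extension to
the rational $q$KZ equation \cite{KZJ2}.

The stationary weights $\deg E_\pi$ of the Markov process of \cite{dGN}
acquire a positive deformation.

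\begin{Corollary}
At $b=a$ and $z_i=1$ one has
$K_\pi=(1-a)^{\operatorname{codim}E_\pi}h_\pi(a)$, where $h_\pi$ has
nonnegative integer coefficients and $h_\pi(1)=\deg E_\pi$. For $N$ even, the
$h_\pi$ are the coordinates of a null vector of the Hamiltonian
$\sum_{i=1}^N\check R_i'(1)$.
\end{Corollary}

\begin{proof}
The first claim holds for any Cohen--Macaulay cone, and $E_\pi$ is one by
theorem \ref{thm:recursion}. Differentiating (\ref{eq:qkz}) at $z_i=1$ gives
$\check R_i'(1)\Psi=\partial\Psi/\partial z_{i+1}-\partial\Psi/\partial z_i$
for all $i\bmod N$, and the sum over $i$ is zero.
\end{proof}

Unlike multidegrees, $K$-polynomials do not add over components. Theorem
\ref{thm:union} shows that suitably shifted canonical modules do.

\begin{Theorem*}
For $N=2n$, the reduced scheme $\bigcup_\pi E_\pi$ is Cohen--Macaulay, with
$K$-polynomial
$$ (a^3b)^{\binom n2}\sum_\pi t^{\ell(\pi)}\,
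 K_\pi(a^{-1},b^{-1},z_1^{-1},\ldots,z_N^{-1}). $$
\end{Theorem*}

By a theorem of Rothbach (see \cite{KZJ2}) this union is $E_{\rm red}$. We do
not decide whether $E$ itself is reduced, and we do not treat the union for
$N$ odd.

\subsection{Earlier work}

For $N$ even the polynomial $\Psi^{(N)}$ is due to Pasquier \cite{Pa}, who
constructed it algebraically. What we add is its meaning in terms of the
$E_\pi$. We include a short proof of (\ref{eq:qkz}) in our basis, and its
central computation is Pasquier's. Other loop models are related to
$K$-theory in \cite{ZJ}. The $K$-polynomial of the commuting scheme, which is
closely tied to one of the $E_\pi$ \cite{Kn}, was computed in \cite{GZJ}
under a Cohen--Macaulay hypothesis established since in \cite{SY}.

Our recursion refines the $GL_2$-sweeping of \cite[proposition 6]{KZJ1}, and
we use that proposition to identify its outcome. In $K$-theory the sweep
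could create higher cohomology, or functions that are not polynomials in $M$.
Most of the paper is spent showing that neither happens. The functors, and
the plan of bounding an object together with its dual, come from
Bezrukavnikov and Riche \cite{BR}. The proof of vanishing by moving a real
parameter across walls is modeled on Davis and Vilonen's argument for Hodge
modules \cite{DV}, although no Hodge module appears here.

Section 2 sets up the functors. Sections 3 and 4 remove the two obstructions
just mentioned, and section 5 deduces the recursion for $K_\pi$. Section 6
proves the main theorem, and section 7 treats the union.

\section{A braid group action}

\subsection{The functors $T_i$ and $U_i$}

Let $B\subset GL_N$ be the upper triangular group, with Lie algebra $\lb$,
and let $P_i\supset B$ be the minimal parabolic subgroups, with Lie algebras
$\lp_i$. Let $V=\gl_N\times\gl_N$, with coordinates $R_{ij},L_{ij}$ of
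weights $az_i/z_j$ and $bz_i/z_j$. The coordinates $y_{ij}$ on $\lb$ have
weights $tz_i/z_j$. The exponents of $a,b$ define the {\dfn grading}.

Let $\DD$ be the bounded derived category of graded $B$-equivariant coherent
sheaves on $\lb\times V$. Equivalently, these are $GL_N$-equivariant sheaves
on $\widetilde{\gl}_N\times V$, where $\widetilde{\gl}_N=GL_N\times_B\lb$. If
$X\subseteq V$ is $B$-invariant and $RL+LR\in\lb$ on $X$, we regard $\OO_X$
as an object of $\DD$ by setting $y=RL+LR$. This applies to
$$ \hE_\pi=\{(R,L):\ R\text{ strictly upper triangular},\ R+L_>\in E_\pi\}, $$
where $L_>$ is the strict lower triangle of $L$. It is the product of $E_\pi$
with a vector space, and $y_{ii}=(M^2)_{ii}$ on it. We write $K(F)$ for the
character of $F\in\DD$, divided by the Hilbert series of the space of pairs
$(R,L)$ with $R$ strictly upper triangular. So $K(\OO_{\hE_\pi})=K_\pi$.

The sign $\simeq$ denotes isomorphism up to a shift of grading. An object is
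{\dfn built from} a family of objects if it is obtained from them by
extensions, the shift $[1]$, and shifts of grading. These operations preserve
the class $\DD^{\le0}$ of complexes without cohomology in positive degrees.
For $\nu\in\ZZ^N$ let $\theta_\nu$ be the twist by the character $z^\nu$, and
let $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$.

Fix $1\le i<N$. An object $F$ induces an object $\widetilde F$ on
$P_i\times_B(\lb\times V)\subset\PP^1\times\lp_i\times V$. A point of this
space includes a line $\Lambda\subset\langle{\bf e}_i,{\bf e}_{i+1}\rangle$
preserved by the $2\times2$ diagonal block $\bar y$ of $y$. Let $\beta$ be
the eigenvalue of $\bar y$ on the quotient by $\Lambda$. Then
$$ \zeta=(\bar y-\beta)\,{\bf e}_i $$
is a section of $\Lambda=\OO(-1)$. Its zero scheme $Z_i$ is the blowup of
$\lb\times V$ along the locus where $\bar y$ is scalar. As a correspondence,
$Z_i$ exchanges $y_{ii}$ and $y_{i+1,i+1}$, and it is the graph of an
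isomorphism where these differ. Let $\Delta\subset Z_i$ be the divisor
$\Lambda=\CC{\bf e}_i$, and put
$$ T_i^{[m]}F=R\Gamma\big(Z_i,\widetilde F\otimes^L\OO_{Z_i}(m\Delta)\big),
 \qquad T_i=T_i^{[0]},\qquad U_i=T_i^{[-1]}. $$
So $T_iF$ is the cone of
$\zeta:R\Gamma(\widetilde F(1))\to R\Gamma(\widetilde F)$, the source being
twisted by $t/z_i$. From the definition we get an isomorphism and a triangle
\begin{gather}
 T_i^{[m]}\theta_\nu\cong\theta_{s_i\nu}\,T_i^{[m+\nu_i-\nu_{i+1}]},
 \label{eq:twist}\\
 T_i^{[m-1]}F\longrightarrow T_i^{[m]}F\longrightarrow
 \theta_{m\alpha_i}\operatorname{Cone}(y_{ii}-y_{i+1,i+1}:F\to F).
 \label{eq:wall}
\end{gather}

\begin{Theorem}[{\cite[theorem 1.3.2 and \S1.5]{BR}}]\label{thm:BR}
The $T_i$ satisfy the braid relations, and $T_iU_i\cong U_iT_i$ is the shift
of grading by $t$.
\end{Theorem}

These are proved as isomorphisms of kernels, so the factor $V$ is harmless
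and may be any representation. Reduced words define functors $T_w,U_w$ for
$w\in S_N$.

Two more facts follow from the description of $Z_i$ as a blowup. First, $T_i$
fixes every object pulled back from a $P_i$-equivariant one on
$\lp_i\times V$; in particular it fixes $\OO=\OO_{\lb\times V}$. Second, the
divisor of $y_{ii}-y_{i+1,i+1}$ is $\Delta$ plus the exceptional divisor, so
the relative canonical bundle is $\OO(-\Delta)$. Grothendieck duality then
gives
\begin{equation}\label{eq:dual}
 {\mathbb D}\,T_i\simeq U_i\,{\mathbb D},\qquad
 \text{where }{\mathbb D}=R{\mathcal H}om(-,\OO).
\end{equation}

On characters, $T_i$ and $U_i$ act by Demazure--Lusztig operators. Let
$D_if=(x_if-\tau_if)/(x_i-1)$, which is always $\tau_i$-invariant. The cone
above sends a character $f$ to
$D_if-tz_i^{-1}D_i(z_if)=tx_if+D_i((1-tx_i)f)$. Hence $K(T_iF)=\sT_iK(F)$ and
$K(U_iF)=\sU_iK(F)$, where
\begin{equation}\label{eq:DL}
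 (1-a/x_i)(\sT_i-tx_i)f=D_i\big((1-tx_i)(1-a/x_i)f\big)
\end{equation}
defines $\sT_i$ (for any $i\bmod N$), and
\begin{equation}\label{eq:hecke}
 \sU_i=\sT_i-(1-t)=t\,\sT_i^{-1},\qquad \sU_i(z_if)=z_{i+1}\sT_if.
\end{equation}

\subsection{Real parameters}

Call $\lambda\in{\mathbb R}^N$ {\dfn generic} if no two coordinates differ by
an integer. For such $\lambda$ put
$I_{s_i}^\lambda=T_i^{[\lfloor\lambda_i-\lambda_{i+1}\rfloor]}$, and for
$w=s_{i_l}\cdots s_{i_1}$ put
$$ I_w^\lambda=I_{s_{i_l}}^{\,s_{i_{l-1}}\cdots s_{i_1}\lambda}\cdots
 I_{s_{i_2}}^{\,s_{i_1}\lambda}\,I_{s_{i_1}}^{\lambda}. $$

\begin{Lemma}\label{lem:groupoid}
For a fixed word, $I_w^\lambda\theta_\nu\cong\theta_{w\nu}I_w^{\lambda+\nu}$.
Up to a shift of grading, $I_w^\lambda$ does not depend on the word, reduced
or not. In particular $I_{w'}^{w\lambda}I_w^\lambda\simeq I_{w'w}^\lambda$.
\end{Lemma}

\begin{proof}
The first claim is (\ref{eq:twist}). It reduces the second to
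$\lambda\in[0,1)^N$. Each factor is then $T_i$ or $U_i\simeq T_i^{-1}$, and
the word spells a braid in which the strand with the larger parameter always
passes over. Such a braid is determined by its permutation.
\end{proof}

\section{Vanishing by wall crossing}

\subsection{Some linear spaces}

For $0\le k\le N/2$ and $1\le j\le k$, write $j'=N-k+j$. We call
$1,\ldots,k$ the {\dfn left ends} and $1',\ldots,k'$ the {\dfn right ends},
and put $\xi=\sum_j(\varepsilon_j-\varepsilon_{j'})$. Let $X_k\subset V$ be
the $B$-invariant linear space on which the only free entries of $R$ are the
$R_{ij'}$ with $i\le j\le k$, and on which $L_{j'i}=0$ for $i<j\le k$. So
the $k\times k$ corner blocks $(R_{ij'})$ and $(L_{i'j})$ are upper
triangular, and $RL+LR\in\lb$.

If $N>2k$ and $1\le p\le k+1$, define $X_k^{(p)}$ similarly, but with an
extra point inserted at position $p$ among the left ends. The conditions on
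that point are that $R_{pj'}$ is free, and $L_{j'p}$ is zero, exactly when
$j\ge p$. Then $X_k^{(k+1)}=X_k$, and
\begin{equation}\label{eq:corner}
 X_k\cap\{R_{11'}=0\}=X_{k-1}^{(1)}.
\end{equation}

\begin{Lemma}\label{lem:linear}
\begin{enumerate}
\item For $1\le j<k$, $T_j\OO_{X_k}\cong T_{j'}\OO_{X_k}$ and
 $U_j\OO_{X_k}\cong U_{j'}\OO_{X_k}$.
\item $U_k\cdots U_1\OO_{X_k^{(1)}}\simeq\theta_{-\xi}\OO_{X_k}$.
\item $\sU_1\cdots\sU_k\,K(\OO_{X_k})
 =\prod_{p=1}^k(az_{p+1}/z_{p'})\cdot K(\OO_{X_k^{(1)}})$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $A,A'$ be the $2\times2$ diagonal blocks at $j,j+1$ of the corner
blocks of $R,L$. Let $Y\supset X_k$ be the space on which $A,A'$ are
arbitrary. The blocks of $y$ at $j$ and at $j'$ are $AA'$ and $A'A$. The
variety $P_j\times_BX_k\subset\PP^1\times Y$ is cut out by two sections of
$\OO(1)$, expressing $A{\bf e}_1\in\Lambda$ and
$A'\Lambda\subseteq\CC{\bf e}_1$. By the Koszul complex its ring of functions
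is a quotient of $\OO_Y$, and $\OO,\OO(1)$ have no higher cohomology on it.
So $T_j\OO_{X_k}$ is a quotient of $\OO_Y$, and is the ring of functions on
the zero scheme of $\zeta$.

Seen from $X_k$, that scheme has the equation
$m_1(y_{jj}-y_{j+1,j+1})+m_2\,y_{j,j+1}=0$ with $[m_1:m_2]\in\PP^1$. The two
coefficients $A_{11}A'_{11}-A_{22}A'_{22}$ and $A_{11}A'_{12}+A_{12}A'_{22}$
are coprime, so it is integral. Hence $T_j\OO_{X_k}$ is the structure sheaf
of its image. The image is the closure of the locus where $AA'$ and $A'A$ are
upper triangular, with distinct nonzero eigenvalues in opposite orders. This
description is symmetric in $j,j'$. For the second isomorphism apply
$U_jU_{j'}$.

(2), (3) Let $Y$ be the span of $X_k^{(p)}$ and $X_k^{(p+1)}$. It is
$P_p$-invariant, and on it $\bar y=vw$, with $v=(R_{pp'},R_{p+1,p'})^T$ and
$w=(L_{p'p},L_{p',p+1})$. The two subspaces are $w_1=0$ and $v_2=0$. Now
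$P_p\times_BX_k^{(p)}$ is the blowup of $Y$ along $w=0$. On it both $\OO$ and
$\OO(-1)$ push forward to $\OO_Y$, the second with generator $(-w_2,w_1)^T$,
and $\zeta=v_2\,(-w_2,w_1)^T$. So $U_p\OO_{X_k^{(p)}}$ is
$\OO_{X_k^{(p+1)}}$ twisted by a character. Put $f=K(\OO_Y)$ and $z=z_{p'}$.
Since $(1-a/x_p)f$ is $\tau_p$-invariant, (\ref{eq:DL}) gives
\begin{align*}
 \sU_p\big((1-bz/z_p)f\big)&=(bz/z_p)(1-az_{p+1}/z)f,\\
 \sU_p\big((1-az_{p+1}/z)f\big)&=(az_{p+1}/z)(1-bz/z_p)f.
\end{align*}
The first line identifies the character. In both products, each monomial
commutes with the operators that are applied after it.
\end{proof}

\subsection{The vanishing theorem}

Call $\lambda$ {\dfn $k$-admissible} if it is generic and, for some
$0<\eta<\frac12$,
\begin{align*}
 \lambda_j=-\lambda_{j'}&=k-\tfrac{N+1}2+\mu_j,
 &&\eta<\mu_j<\eta+1 &&(1\le j\le k),\\
 \lambda_p&=p-\tfrac{N+1}2+\eta_p,
 &&\eta_p\ne0 &&(k<p\le N-k),
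\end{align*}
with $\eta>\eta_{k+1}>\cdots>\eta_{N-k}>-\eta$.

\begin{Theorem}\label{thm:vanishing}
If $\lambda$ is $k$-admissible, then $I_w^\lambda\OO_{X_k}\in\DD^{\le0}$ for
every $w\in S_N$.
\end{Theorem}

\begin{proof}
We use induction on $k$, then on $\ell(w)$, then on the number of inversions
of $w$ among the right ends.

Let $k=0$, and put $\nu=(1,2,\ldots,N)$. By lemma \ref{lem:groupoid},
$I_w^\lambda\cong\theta_{-w\nu}T_w\theta_\nu$ for a reduced word. For
$F=\theta_\nu\OO_{X_0}$ we have $y=0$, so $\zeta=0$, and $\widetilde F$ has
degree $-1$ on $\PP^1$. Hence $T_iF\simeq F[1]$ for each $i$, which settles
this case.

Suppose that $w=w's_{j'}$ with $\ell(w')<\ell(w)$ and $1\le j<k$. The weight
$\lambda'=s_js_{j'}\lambda$ is admissible, and
$\lambda_{j'}-\lambda_{j'+1}=\lambda'_j-\lambda'_{j+1}\in(-1,1)$. By lemma
\ref{lem:linear}(1),
$I_w^\lambda\OO_{X_k}\simeq I_{w's_j}^{\lambda'}\OO_{X_k}$, and the induction
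applies.

So assume that $w$ keeps the right ends in order. Fix a reduced word, and put
$F=I_w^\lambda\OO_{X_k}$. We now decrease $\mu_1$ to $\eta$, let it jump to
$\eta+1$, and decrease it back to its initial value. After perturbing $\eta$
we may assume that $\lambda$ is generic at the jump. We show that each change
in $I_w^\lambda\OO_{X_k}$ comes with a map from the new object to the old
one, whose cone is in $\DD^{\le0}$.

{\it The walls.} The exponents in $I_w^\lambda$ are the
$\lfloor\lambda_p-\lambda_q\rfloor$, for the inversions $p<q$ of $w$. No
inversion has $p=1'$ or $q=1$, so the exponents can only drop, and
(\ref{eq:wall}) provides the maps. Modulo $\ZZ$, the coordinates of
$\lambda+\frac{N+1}2$ are the $\pm\mu_j$ and $\eta_p$. Those other than
$\pm\mu_1$ are distinct and are not in $\frac12\ZZ$. At a wall, the
coordinates that become congruent therefore form at most two disjoint pairs.

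Lower the corresponding exponents one at a time. Consider the letter being
lowered, say from $m$ to $m-1$, and write $w=w''s_iw'$. All the other letters
have the exponents of one admissible weight $\lambda^*$, taken just before or
just after the wall. The weights $s_iw'\lambda^*$ and
$w'\lambda^*-m\alpha_i$ differ only slightly, and only in the coordinates
$i,i+1$. These two strands are congruent to no others at the wall, and $w''$
does not cross them. So the two weights give the same functor $I_{w''}$. By
(\ref{eq:wall}) and lemma \ref{lem:groupoid}, the cone is built from a twist
of $I_{w''w'}^{\lambda^*}\OO_{X_k}$. It lies in $\DD^{\le0}$ because
$\ell(w''w')<\ell(w)$.

{\it The jump.} Let $\mu_1=\eta$ and $\nu=\varepsilon_1-\varepsilon_{1'}$.
Multiplication by $R_{11'}$ is a map $\theta_\nu\OO_{X_k}\to\OO_{X_k}$
raising the total degree by one. It induces a map
$\theta_{w\nu}I_w^{\lambda+\nu}\OO_{X_k}\to I_w^\lambda\OO_{X_k}$, and
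$\lambda+\nu$ has $\mu_1=\eta+1$. By (\ref{eq:corner}) the cone is
$I_w^\lambda\OO_{X_{k-1}^{(1)}}$.

Put $c=s_{k-1}\cdots s_1$. Since $-1<\lambda_1-\lambda_j<0$ for
$2\le j\le k$, we have $I_c^\lambda=U_{k-1}\cdots U_1$. By lemmas
\ref{lem:groupoid} and \ref{lem:linear}(2), the cone is a twist of
$I_{wc^{-1}}^{c\lambda-\xi}\OO_{X_{k-1}}$, with $\xi$ that of $X_{k-1}$. The
weight $c\lambda-\xi$ has the parameters $\mu_2,\ldots,\mu_k$, the old
$\eta_p$, and two new ones $\eta_k=\eta$ and $\eta_{N-k+1}=-\eta$. It is
$(k-1)$-admissible, with a threshold slightly larger than $\eta$. So this
cone too is in $\DD^{\le0}$.

Composing all these maps, we get a map $\theta_{w\nu}F\to F$ which raises the
total degree by one and is surjective on $H^q$ for $q\ge1$. A finitely
generated graded module has a lowest degree unless it is zero. Hence
$H^q(F)=0$ for $q\ge1$.
\end{proof}

From here until the end of section 5, we number the $2n$ ends of chords
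$1,\ldots,2n$, so that $j'=n+j$. If $N$ is odd, we put the fixed point first
and call it $0$. Let $X=X_n$ for $N$ even and $X=X_n^{(1)}$ for $N$ odd. By
\cite[propositions 4 and 5]{KZJ1}, $X=\hE_{\pi_0}$, where $\pi_0$ has the
chords $\{j,j'\}$.

\begin{Corollary}\label{cor:vanishing}
Let $\lambda=(\lambda_1,\ldots,\lambda_n,-\lambda_1,\ldots,-\lambda_n)$ be
generic, with $|\lambda_j-\frac r2|<\frac12$. Then
$I_w^\lambda\OO_X\in\DD^{\le0}$ for every $w\in S_{2n}$.
\end{Corollary}

\begin{proof}
For $r=0$ the weight is $n$-admissible. For $r=1$ add a very small
$\lambda_0>0$, and let $c$ move the point $0$ past the left ends. As in the
jump above, our object is a twist of $I_{wc^{-1}}^{c\lambda-\xi}\OO_{X_n}$.
The weight $c\lambda-\xi$ is $n$-admissible, with $\mu_j=\lambda_j$.
\end{proof}

\section{Generation by polynomials}

The goal of this section is the following.

\begin{Theorem}\label{thm:cyclic}
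For every $w\in S_{2n}$, the object $T_w\OO_X$ lies in $\DD^{\le0}$, and the
natural map $\OO=T_w\OO\to H^0(T_w\OO_X)$ is surjective.
\end{Theorem}

We may restrict the group to $GL_{2n}$ and keep only the corresponding block
of $y$, since this commutes with the $T_i$ concerned. For $N$ odd we also
restrict $V$ to the subspace where column $0$ of $R$ vanishes. In terms of
$2n\times2n$ blocks, $y$ is then $RL+LR+L_{\bullet0}R_{0\bullet}$.

Let $\TT$ be the class of objects $F$ with $T_wF\in\DD^{\le0}$ for all $w$.
Anything built from $\TT$ is in $\TT$. By (\ref{eq:wall}) and theorem
\ref{thm:BR}, $T_i^2F$ is built from $F$ and $T_iF$, so each $T_i$ preserves
$\TT$. Call an object $F$, equipped with a map $\OO\to F$, {\dfn good} if the
fiber of this map is in $\TT$. The theorem says that $\OO_X$ is good. We will
use repeatedly that if $F$ is good and $F\to F'$ has fiber in $\TT$, then
$F'$ is good.

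\subsection{Three lemmas}

\begin{Lemma}\label{lem:UinT}
If $u$ permutes the left ends only, then $U_u\OO_X\in\TT$.
\end{Lemma}

\begin{proof}
Factor $T_w=T_vT_{u_1}T_{u_2}$, where $u_1$ and $u_2$ permute the left and the
right ends, and $v$ is a shuffle. By lemma \ref{lem:linear}(1),
$T_{u_2}U_u\OO_X\cong U_uT_{u_3}\OO_X$ for a permutation $u_3$ of the left
ends. By (\ref{eq:wall}) and theorem \ref{thm:BR}, $T_iU_uF$ is built from
$U_{s_iu}F$ and $U_uF$, and similarly for $U_uT_iF$. So $T_wU_u\OO_X$ is
built from objects $T_vU_{u'}\OO_X$. Such an object is
$I_{vu'}^\lambda\OO_X$ for small $0<\lambda_1<\cdots<\lambda_n$, and corollary
\ref{cor:vanishing} applies.
\end{proof}

For an interval $J$ of indices let $P_J\supset B$ be the parabolic subgroup
with the one block $J$, and put
$$ \Pi_JF=\big(R\operatorname{Ind}_B^{P_J}F\big)\otimes^L_{\OO(\lp_J)}\OO(\lb). $$
There is a natural map $\Pi_JF\to F$, and $T_i$ fixes $\Pi_JF$ when
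$i,i+1\in J$.

\begin{Lemma}\label{lem:filtration}
Let $J=[1,m]$ and $J'=[2,m]$. Then $\Pi_JF$ is an iterated extension of the
objects $U_{k-1}\cdots U_1\Pi_{J'}F$, in the order $k=1,\ldots,m$, starting
from the quotient $\Pi_JF\to\Pi_{J'}F$. It is also built from the objects
$T_{k-1}\cdots T_1\Pi_{J'}F$.

Consequently, for any interval $J$, the functor $\Pi_J$ preserves $\TT$, and
the fiber of $\Pi_JF\to F$ is built from the $U_uF$ with $u\in S_J$.
\end{Lemma}

\begin{proof}
The object $R\operatorname{Ind}_B^{P_{J'}}F$ induces an object on the space
of triples $(y,\Lambda,z)$, where $\Lambda\subset\CC^m$ is a line on which the
block $J$ of $y$ acts by $z$. Let $Y_k$ be the subscheme where $y\in\lb$ and
$\Lambda\subseteq\CC^k$, and let $Y_k'\subseteq Y_k$ be given by $z=y_{kk}$.
Write $\Phi(Y)$ for the result of restricting our object to $Y$ and pushing
forward to $\lb\times V$.

The scheme $Y_k$ is cut out of $\lb\times\PP^{k-1}\times\CC$ by the $k$
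equations $(y-z)\Lambda=0$. Over the cell of $\PP^{k-1}$ of dimension $j-1$
these are $j$ independent linear conditions. So $Y_k$ and $Y_k'$ are local
complete intersections of dimension $\dim\lb$. By base change,
$\Phi(Y_m)=\Pi_JF$ and $\Phi(Y_1)=\Pi_{J'}F$. The last equation of $Y_k$
factors as $(y_{kk}-z)\Lambda_k$. This gives two exact sequences, the second
up to a shift of grading:
\begin{gather*}
 0\to\theta_{\varepsilon_k}\Lambda\otimes\OO_{Y_k'}\to\OO_{Y_k}\to
 \OO_{Y_{k-1}}\to0,\\
 0\to\OO_{Y_{k-1}}\to\OO_{Y_k}\to\OO_{Y_k'}\to0.
\end{gather*}

We claim that $T_k\Phi(Y_k')\cong\Phi(Y_{k+1}')$. The first $k-1$ equations
are common to both sides, so by the projection formula we may leave them out.
The correspondence on the left then chooses a line in $\CC^{k+1}/\CC^{k-1}$
containing both $(\Lambda_k,\Lambda_{k+1})$ and
$(y_{k,k+1},\,y_{k+1,k+1}-y_{kk})$. By the Koszul complex on $\PP^1$, its
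structure sheaf pushes forward to that of the hypersurface where the two
vectors are dependent. This is the remaining equation of $Y_{k+1}'$.

Thus $\Phi(Y_k')\cong T_{k-1}\cdots T_1\Phi(Y_1)$, and the same holds after
twisting by $\Lambda$. Now
$\theta_{\varepsilon_k}T_{k-1}\cdots T_1\cong
U_{k-1}\cdots U_1\theta_{\varepsilon_1}$ by (\ref{eq:twist}), and
$\theta_{\varepsilon_1}\Lambda$ is trivial on $Y_1$. The two sequences give
the first two assertions, and the rest follows by induction on $m$.
\end{proof}

Let $GL_m$ act on pairs of $m\times m$ matrices by
$(A,A')\mapsto(gA,A'g^{-1})$.

\begin{Lemma}\label{lem:collapse}
$R\operatorname{Ind}_B^{GL_m}\OO_{\lb\times\lb}$ is the structure sheaf of
$Y=\{A'A\in\lb\}$, and the equations of $Y$ form a regular sequence.
\end{Lemma}

\begin{proof}
The proper map $GL_m\times_B(\lb\times\lb)\to Y$ is onto. Indeed, there is a
line containing $A{\bf e}_1$ which $A'$ maps into $\CC{\bf e}_1$, and one
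passes to quotients and repeats. The map is an isomorphism where $A$ or $A'$
is invertible, and the complement of this locus has codimension two upstairs.
So $Y$ is a normal complete intersection, and the direct image is $\OO_Y$.
The weights of $\lb\times\lb$ add up to the sum of the positive roots, so the
source has trivial canonical bundle. The higher direct images vanish by the
Grauert--Riemenschneider theorem.
\end{proof}

\subsection{Proof of theorem \ref{thm:cyclic}}

Let $H\subset\CC^{2n}$ be spanned by the first $n$ basis vectors, let $P$ be
its stabilizer, and let $\lp$ be the Lie algebra of $P$. Put
$\Pi=\Pi_{[1,n]}\Pi_{[n+1,2n]}$. Let $X_P$ be the span of $P\cdot X$, obtained
by dropping the triangularity of the two corner blocks, and let
$$ C=\OO_{X_P}\otimes^L_{\OO(\lp)}\OO(\lb). $$
By lemma \ref{lem:collapse},
\begin{equation}\label{eq:C}
 C\cong\Pi_{[1,n]}\OO_X\cong\Pi_{[n+1,2n]}\OO_X.
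\end{equation}
By lemmas \ref{lem:UinT} and \ref{lem:filtration}, the fiber of $C\to\OO_X$
is in $\TT$. So it suffices to show that $C$ is good. We obtain $C$ from a
model in which $y$ is a plain product.

{\it Step 1.} Replace $V$ by the space $V_1$ of pairs $(A,A')$ of
$2n\times2n$ matrices, with $y=AA'$, and let $F=\OO_{\lb\times\lb}$. Up to a
tensor factor on which all of $GL_{2n}$ acts, $F$ is the object $\OO_X$ for
$4n$ points, restricted to the group of the left ends. So $U_uF\in\TT$ for all
$u\in S_{2n}$, by lemma \ref{lem:UinT}. By lemma \ref{lem:collapse},
$\Pi_{[1,2n]}F$ is pulled back from a quotient of the structure sheaf of
$\gl_{2n}\times V_1$, hence is good. By lemma \ref{lem:filtration}, $F$ is
good.

{\it Step 2.} The entries of $A'A$ are invariant functions. Let $\OO'$ be the
Koszul complex on the functions $y_{ii}-(A'A)_{ii}$. The fiber of
$\OO\to\OO'$ is built from $\OO$, so $\OO'$ is good. The fiber of $\OO'\to F$
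is then the cone of a map between objects of $\TT$, so it is in $\TT$, and so
is the fiber of $\Pi\OO'\to\Pi F$.

Recall that $R\Gamma(\widetilde{\gl}_n,\OO)$ is $\OO(\gl_n)$ with the ordered
eigenvalues adjoined. Hence $\Pi\OO'$ is again a Koszul complex on invariant
functions. They equate the elementary symmetric functions of the $y_{ii}$ and
of the $(A'A)_{ii}$ within each block. So $\Pi\OO'$ and $\Pi F$ are good.

Let $C_1=\OO_{\lp\times\lp}\otimes^L_{\OO(\lp)}\OO(\lb)$. By lemma
\ref{lem:collapse}, $\Pi F$ is the tensor product of $C_1$ with the Koszul
complex on certain entries of $A'A$. That operation commutes with $T_w$, so
the graded Nakayama lemma shows that $C_1$ is good.

{\it Step 3.} Let $V_2$ be the space of tuples consisting of $L$ and of maps
$$ \CC^{2n}\xrightarrow{\ \varpi\ }\CC^n\xrightarrow{\ S\ }\CC^n
 \xrightarrow{\ \iota\ }\CC^{2n}, $$
together with a vector $v\in\CC^n$ and a covector $v'$ if $N$ is odd. (Put
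$v=v'=0$ if $N$ is even.) Map $V_2$ to $V_1$ and to $V$ by
$$ A=\begin{pmatrix}\iota&L\iota S\end{pmatrix},\quad
 A'=\begin{pmatrix}S\varpi L+vv'\varpi\\ \varpi\end{pmatrix};\qquad
 R=\iota S\varpi,\quad L_{\bullet0}=\iota v,\quad R_{0\bullet}=v'\varpi. $$
Row $0$ of $L$ is free and is simply carried along. Both maps are
$GL_{2n}$-equivariant, and they give the same $y$.

The equations of $\lp\times\lp$ pull back to the independent linear equations
of $Y=\{\operatorname{im}\iota\subseteq H\subseteq\ker\varpi\}$. So $C_1$
pulls back to $C_2=\OO_Y\otimes^L_{\OO(\lp)}\OO(\lb)$. Derived pullback is
right exact and commutes with $T_w$, so $C_2$ is good.

Finally, let $GL_n\times GL_n$ act on the two copies of $\CC^n$. By the first
fundamental theorem, the invariant functions on $V_2$ are those pulled back
from $V$, and the invariant functions on $Y$ are those on $X_P$. So $T_wC$ is
the invariant part of $T_wC_2$. Taking invariants is exact, and it turns the
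surjection $\OO\to H^0(T_wC_2)$ into the one we need. Hence $C$ is good.
\hfill$\square$

\section{The recursion for $K_\pi$}

\subsection{Paths}

\begin{Lemma}\label{lem:paths}
Let $\pi$ be a link pattern on $2n$ points, and let $i\in\ZZ/2n$.
\begin{enumerate}
\item Some path to $\pi$ avoids $i-1$ and $i$.
\item If the chords at $i$ and $i+1$ cross, some path avoids $i-1,i,i+1$.
\item If $\pi(1)=2$, some path begins with $(n,n-1,\ldots,2)$ and continues
 inside $\{3,\ldots,2n-1\}$.
\item A path avoiding $2n$ is a reduced word in $S_{2n}$. There is a unique
 $w_\pi\in S_{2n}$ taking $\pi_0$ to $\pi$ with $w_\pi(1')<\cdots<w_\pi(n')$
 and $w_\pi(j)<w_\pi(j')$ for all $j$. Its reduced words are paths.
\end{enumerate}
\end{Lemma}

\begin{proof}
Lift $\pi$ to $\ZZ$, with $j<\pi(j)<j+2n$. Then $\pi(j)>\pi(j+1)$ exactly when
$j,j+1$ lie on two noncrossing chords; call such $j$ a descent. If
$\pi\ne\pi_0$, there are $p<q<\pi(q)<\pi(p)$, and each of the disjoint arcs
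$[p,q]$ and $[\pi(q),\pi(p)]$ contains a descent. One of the arcs misses the
point $i$. One of them misses both $i$ and $i+1$, unless $\{i,i+1\}$ is a
chord. Recrossing at a descent in that arc proves (1) and (2) by induction.
For (3), apply (1) to the other $2n-2$ points.

A path uncrosses each pair of chords at most once, so it never exchanges two
ends twice. The permutation $w_\pi$ is found by numbering the chords of $\pi$
in the order of their right ends. For $i<j$, its only possible inversions
among $i,j,i',j'$ are $(i,j)$ and $(j,i')$, and they cannot both occur. So each
letter of a reduced word uncrosses a new pair.
\end{proof}

\subsection{Uncrossing two chords}

\begin{Theorem}\label{thm:recursion}
Let $w\in S_{2n}$ be given by a path to $\pi$ that avoids $2n$. Then
$T_w\OO_X\cong\OO_{\hE_\pi}$, and this sheaf is Cohen--Macaulay. For any $N$
and $\pi$, if the chords at $i$ and $i+1$ cross, then
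\begin{equation}\label{eq:recursion}
 K_{s_i\pi}=\sT_iK_\pi.
\end{equation}
\end{Theorem}

\begin{proof}
Let $d$ be the codimension of $X$ in $\lb\times V$. Adding up the weights of
its equations gives ${\mathbb D}\OO_X[d]\simeq\theta_{r\xi}\OO_X$. So by
(\ref{eq:dual}), ${\mathbb D}(T_w\OO_X)[d]\simeq U_w\theta_{r\xi}\OO_X$.
Choose small negative numbers $\lambda_1,\ldots,\lambda_n$ ordered like
$w(1'),\ldots,w(n')$, and put $\lambda_{j'}=-\lambda_j$. A path never exchanges
both the left ends and the right ends of two chords. Hence
$-1<\lambda_p-\lambda_q<0$ for every inversion $p<q$ of $w$, that is,
$U_w=I_w^\lambda$. Corollary \ref{cor:vanishing}, applied to $\lambda+r\xi$,
gives
\begin{equation}\label{eq:dualbound}
 {\mathbb D}(T_w\OO_X)[d]\in\DD^{\le0}.
\end{equation}

Now argue by induction along the path. Suppose that
$T_w\OO_X\cong\OO_{\hE_\pi}$, that the next letter is $i$, and put
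$F=T_i\OO_{\hE_\pi}$. The section $\zeta$ is not identically zero on the
variety $P_i\times_B\hE_\pi$, since $y_{ii}\ne y_{i+1,i+1}$ generically. So $F$
is the derived direct image of the structure sheaf of a divisor. It has no
cohomology in negative degrees, and its support has codimension at least $d$.
By theorem \ref{thm:cyclic}, $F=\OO_Y$ for a closed subscheme $Y\subseteq V$.
By (\ref{eq:dualbound}) for $s_iw$, this $Y$ is Cohen--Macaulay of the same
dimension as $X$.

Take a general point of $\hE_{s_i\pi}$. It has $R_{i,i+1}=0$
\cite[proposition 4]{KZJ1}. Conjugate it by an element of $P_i$ that leaves $y$
triangular and exchanges $y_{ii}$ with $y_{i+1,i+1}$. Then $R$ stays strictly
upper triangular, and the diagonal of $y$ is now paired according to $\pi$.
So the new point lies in $\hE_\pi$, which shows $Y\supseteq\hE_{s_i\pi}$.

At $a=b$, the lowest order term of $K(\OO_Y)=\sT_iK_\pi$ is the formula of
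\cite[proposition 6]{KZJ1} for the multidegree of $E_{s_i\pi}$. So $Y$ has no
other component and is generically reduced. Being Cohen--Macaulay, it equals
$\hE_{s_i\pi}$.

For (\ref{eq:recursion}), rotate so that $i\ne N$ if $N$ is even, or so that
the fixed point comes first if $N$ is odd. Then use lemma \ref{lem:paths}(1).
\end{proof}

The conjugation in this proof did not use the crossing. For any $\rho$ with
two different chords at $i$ and $i+1$, the correspondence $Z_i$ carries
$\hE_\rho$ to $\hE_{s_i\rho}$ over the open set $y_{ii}\ne y_{i+1,i+1}$.

\section{$K$-polynomials and the $q$KZ equation}

\subsection{The forms $\varphi_\pi$}

Let $N=2n\ge4$; the case $N=2$ is trivial. Write $\bar g_i=tg_i^{-1}$. We have
$g_i\sigma=\sigma g_{i+1}$ and $\varphi_0\sigma=\varphi_0$. Dragging the first
end over all the others rotates a tangle and adds one curl, so
\begin{equation}\label{eq:drag}
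 g_{N-1}\cdots g_1=b\,t^{n-1}\sigma.
\end{equation}
We also have
\begin{equation}\label{eq:parallel}
 \varphi_0e_i=0,\qquad\varphi_0g_i=\varphi_0g_{i+n}.
\end{equation}
The first equation holds because $\pi_0$ has no chord $\{i,i+1\}$. For the
second, evaluate on a basis. On a pattern other than $\pi_0$, both sides are
$\sqrt t$ if the pattern is $s_i\pi_0=s_{i+n}\pi_0$, and $0$ otherwise. For
$\pi_0$ itself, take a diagram of $s_i\pi_0$ whose two noncrossing chords run
in parallel above the rest, and give that band a negative half twist. The
twist slides to either end of the band, so both sides vanish on this diagram.

\begin{Lemma}\label{lem:basis}
The $\varphi_\pi$ are well defined and form a basis of $\LL_N^*$, which is
permuted by rotation. If the chords of $\pi$ at $i$ and $i+1$ cross, then
$\varphi_{s_i\pi}=\varphi_\pi g_i$. The $\varphi_\pi$ with $\pi(i)\ne i+1$ span
$W_i=\{\varphi:\varphi e_i=0\}$.
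\end{Lemma}

\begin{proof}
A path avoiding $N$ is a reduced word. By braid moves we can make its
permutation of the right ends come first, and (\ref{eq:parallel}) turns that
part into a word on the left ends. The result is a word for $w_\pi$ of length
$\ell(\pi)$, hence a reduced one. So all paths avoiding $N$ give the same
form. By rotation so do all paths avoiding any given $i$, and lemma
\ref{lem:paths}(1) compares $i-1$ with $i$. This proves that $\varphi_\pi$ is
well defined, and the statements on rotation and on $\varphi_{s_i\pi}$ follow.

Counting crossings, $\varphi_\pi$ is nonzero on the basis diagram of $\pi$,
and zero on that of any $\rho\ne\pi$ with $\ell(\rho)\ge\ell(\pi)$. So we have
a basis. If the chords at $i,i+1$ cross, lemma \ref{lem:paths}(2) and
(\ref{eq:parallel}) give $\varphi_\pi e_i=0$, and then
$\varphi_{s_i\pi}e_i=b\varphi_\pi e_i=0$. These forms span $W_i$, because the
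rank of $e_i$ is the number of patterns with the chord $\{i,i+1\}$.
\end{proof}

Define $\Psi$ by $\varphi_\pi(\Psi)=K_\pi$. On $W_i$ the operator $g_i$
satisfies $g_i^2=(1-t)g_i+t$, as $\sT_i$ does. So (\ref{eq:recursion}) gives
\begin{equation}\label{eq:intertwine}
 (\varphi g_i)(\Psi)=\sT_i\,\varphi(\Psi),\qquad
 (\varphi\bar g_i)(\Psi)=\sU_i\,\varphi(\Psi)\qquad(\varphi\in W_i).
\end{equation}

\begin{Lemma}\label{lem:mixed}
Let $(i_1,\ldots,i_l)$ be a path avoiding $N$. The identity
$$ (\varphi_0g_{i_1}\cdots g_{i_l})(\Psi)=\sT_{i_l}\cdots\sT_{i_1}K_{\pi_0} $$
remains true if some of the $g$ are replaced by $\bar g$, and the
corresponding $\sT$ by $\sU$.
\end{Lemma}

\begin{proof}
Let $R_\rho$ be the strict upper triangle of the permutation matrix of $\rho$.
We show by induction that, when the path has reached $\pi$, our form is a
combination of $\varphi_\rho$ with $(R_\rho,0)\in\hE_\pi$. Let $i$ be the next
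letter. Since $R_{i,i+1}$ vanishes on $\hE_\pi$, no such $\rho$ has the chord
$\{i,i+1\}$. So the form is in $W_i$, and (\ref{eq:intertwine}) applies. The
new form involves only these $\rho$ and the $s_i\rho$. Over $y=0$ the
correspondence $Z_i$ contains the whole $\PP^1$, so
$\hE_{s_i\pi}\supseteq P_i\cdot(R_\rho,0)$ by theorem \ref{thm:recursion}. This
orbit contains $(R_{s_i\rho},0)$, which completes the induction.
\end{proof}

\subsection{Even size}

\begin{Theorem}\label{thm:even}
The vector $\Psi$ with coordinates $\varphi_\pi(\Psi)=K_\pi$ is the unique
solution of (\ref{eq:qkz}) with $\varphi_0(\Psi)=K_{\pi_0}$.
\end{Theorem}

\begin{proof}
The cyclic equation holds because the $K_\pi$ and the $\varphi_\pi$ are both
compatible with rotation. So it suffices to prove the exchange equation for
$i=1$. The operator $g_i$ is diagonalizable, with eigenvalues $1,-t,b$.
Comparing the two sides on each eigenspace gives
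$$ \check R_i(x)=\frac{(1-a/x)(g_i-tx)}{(1-ax)(g_i-t/x)}. $$
So we must show, for every $\varphi\in\LL_N^*$, that
\begin{equation}\label{eq:sym}
 (1-a/x_1)\,\big((\varphi g_1)(\Psi)-tx_1\,\varphi(\Psi)\big)
 \quad\text{is $\tau_1$-invariant}.
\end{equation}
For $\varphi\in W_1$ this follows from (\ref{eq:intertwine}) and
(\ref{eq:DL}).

Suppose that (\ref{eq:sym}) holds for some $\varphi\in W_j$ with $3\le j<N$.
Then $\varphi g_1\in W_j$ too, and applying $\sT_j$ gives (\ref{eq:sym}) for
$\varphi g_j$. By lemma \ref{lem:paths}(3), only one form remains, namely
$\varphi=\varphi_0g_n\cdots g_2$. For it, (\ref{eq:drag}) and
(\ref{eq:parallel}) give
$$ \varphi g_1=b\,\varphi_0\bar g_{n+1}\cdots\bar g_{N-1}\sigma
 =b\,\varphi_0\bar g_{n+2}\cdots\bar g_N
 =b\,\varphi_0\bar g_n\cdots\bar g_2. $$
By lemma \ref{lem:mixed} and (\ref{eq:hecke}),
\begin{align*}
 (\varphi g_1)(\Psi)-tx_1\varphi(\Psi)
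 &=b\,\big(\sU_2\cdots\sU_n-ax_1\,\sT_2\cdots\sT_n\big)K_{\pi_0}\\
 &=b\,\sU_2\cdots\sU_n\big((1-az_1/z_{n+1})K_{\pi_0}\big).
\end{align*}
As in \cite[\S3]{Pa}, this factors completely. The factors of
$(1-az_1/z_{n+1})K_{\pi_0}$ that involve $z_1$ are
$$ \prod_{j=2}^{n+1}(1-az_1/z_j)\prod_{j=n+2}^N(1-bz_j/z_1), $$
and their product commutes with $\sU_2,\ldots,\sU_n$. The other factors make
up $K(\OO_{X_{n-1}})$ on the points $2,\ldots,N$. Lemma \ref{lem:linear}(3)
turns this into $K(\OO_{X_{n-1}^{(1)}})$ times a monomial in
$a,z_3,\ldots,z_N$, whose factors involving $z_2$ are
$$ \prod_{j=3}^{n+1}(1-az_2/z_j)\prod_{j=n+2}^N(1-bz_j/z_2). $$
The total is $1-ax_1$ times a $\tau_1$-invariant, which proves (\ref{eq:sym}).

For uniqueness, apply $\varphi_\pi\in W_i$ to the $i$th exchange equation. The
result expresses $(\varphi_\pi g_i)(\Psi)$ in terms of $\varphi_\pi(\Psi)$, so
$\varphi_0(\Psi)$ determines every coordinate.
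\end{proof}

\subsection{Odd size}

\begin{Theorem}\label{thm:odd}
Let $N=2n+1$. The limit
$\Psi^{(N)}=\lim_{z_0\to0}z_0^n\Psi^{(N+1)}(z_0,\ldots,z_N)$ exists and solves
the $q$KZ equation of section \ref{ssec:qkz}. There is a basis $(\psi_\pi)$ of
$\LL_{N+1}^*$, indexed by the link patterns of size $N$, with
$\psi_\pi(\Psi^{(N)})=z^\pi K_\pi$.
\end{Theorem}

\begin{proof}
By lemma \ref{lem:paths}(1), every coordinate of $\Psi^{(N+1)}$ is obtained
from (\ref{eq:K0}) by operators that do not involve $z_0$. So the limit
exists. It inherits the exchange equations for $1\le i<N$. Moreover
$$ \Psi^{(N+1)}\big(z_0,z_2,\ldots,z_N,\tfrac abz_1\big)
 =\sigma\check R_0(z_0/z_1)\,\Psi^{(N+1)}(z_0,z_1,\ldots,z_N), $$
and $\check R_0(0)=b^{-1}g_0$, which gives the cyclic equation. In particular
the span $W$ of the coordinates of $\Psi^{(N)}$ is stable under rotation.

We show that $z^\pi K_\pi\in W$. By rotation we may take the fixed point to be
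$1$. The limit of (\ref{eq:K0}) is $(-b)^nz_{n+2}\cdots z_N\,K(\OO_{X_n})$. By
lemma \ref{lem:linear}(3), $\sU_1\cdots\sU_n$ turns it into a nonzero multiple
of $z^\rho K_\rho$, where $\rho$ is maximally crossing with fixed point $1$.

Now follow a path from $\rho$ to $\pi$ with letters in $\{2,\ldots,N-1\}$. A
step from $\rho$ to $s_i\rho$ exchanges either two ends of the same kind, or a
left end at $i$ and a right end at $i+1$. By (\ref{eq:recursion}) and
(\ref{eq:hecke}), $z^{s_i\rho}K_{s_i\rho}$ equals $\sT_i(z^\rho K_\rho)$ in the
first case and $\sU_i(z^\rho K_\rho)$ in the second. All the letters used form
a path in size $N+1$, so $z^\pi K_\pi\in W$ by lemma \ref{lem:mixed}.

The number of link patterns of size $N$ is $\dim\LL_{N+1}$, so it remains to
see that the $z^\pi K_\pi$ are linearly independent. At $a=b=1$ we have
$\sT_i=\tau_i$, and $K_\pi$ becomes a unit times
$\prod_{i<j,\ j\ne\pi(i)}(z_i-z_j)$. Setting $z_i=z_{\rho(i)}$ for all $i$
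kills each of these products except the one with $\pi=\rho$.
\end{proof}

\section{The union of the components}

Let $N=2n$, and let $\hE=\bigcup_\pi\hE_\pi$, reduced. Put
$G_\pi=U_{w_\pi}\OO_X$. By (\ref{eq:dual}) and theorem \ref{thm:recursion},
this is the canonical module of $\hE_\pi$ up to a character, so it is
Cohen--Macaulay of rank one. Let $c_1,\ldots,c_n$ be the values of the diagonal
of $y$ on the chords. The maps $U_i\to T_i$ give a map
$G_\pi\to\OO_{\hE_\pi}$, which is an isomorphism where the $c_j$ are distinct.
We thus regard $G_\pi$ as an ideal.

\begin{Theorem}\label{thm:union}
The ring $\OO_\hE$ has a filtration whose successive quotients are the
$G_\pi$. Hence $\bigcup_\pi E_\pi$ is Cohen--Macaulay, with $K$-polynomial
$(a^3b)^{\binom n2}\sum_\pi t^{\ell(\pi)}K_\pi^\vee$, where $\vee$ inverts all
the variables.
\end{Theorem}

\begin{proof}
Order the patterns by increasing $\ell(\pi)$. Let $J_\pi\subseteq\OO_{\hE_\pi}$
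be the image of the ideal of the union of the earlier components. Then
$\OO_\hE$ is filtered by the $J_\pi$. We show that $J_\pi\subseteq G_\pi$, and
then that the Hilbert series of $\hE$ is too large for any inclusion to be
strict.

{\it The inclusion.} The subscheme $Y$ defined by $G_\pi$ is empty or
Cohen--Macaulay of codimension one, and it lies over the hyperplanes
$c_p=c_q$. In \cite[theorem 3]{KZJ1}, the stratum of $E$ for an involution
with $m$ chords is a vector bundle of dimension $\binom N2+m$, and the $m$
chord values are independent linear forms on its fibers. So the locus $c=0$
has codimension $n$ in $\hE_\pi$. By homogeneity every fiber of $c$ has
codimension at least $n$, and each component of $Y$ dominates its hyperplane.

Fix a hyperplane $c_p=c_q$, and invert all the other differences. Each letter
of the path other than the one uncrossing $p$ and $q$ now acts by transport
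along an isomorphism, with $U_i=T_i$. By (\ref{eq:wall}), $Y$ is then the
transport of the reduced hypersurface $c_p=c_q$ of $X$ along the word with
that letter omitted. (If there is no such letter, $Y$ is empty here.) So $Y$ is
reduced. By the remark after theorem \ref{thm:recursion}, this part of $Y$ lies
in $\hE_\rho$, where $\rho$ is the pattern of the shorter word. Since
$\ell(\rho)<\ell(\pi)$, we get $J_\pi\subseteq G_\pi$.

{\it The lower bound.} Adjoin to $V$ invariant coordinates $c_1,\ldots,c_n$,
equal to $y_{11},\ldots,y_{nn}$ on $X$, and let $F=\Pi_{[1,N]}\OO_X$. Inducing
$\OO_X$ to $P$ gives $\OO_{X_P}\otimes_{\CC[c]^{S_n}}\CC[c]$, by lemma
\ref{lem:collapse}. Inducing $\OO_{X_P}$ to $GL_N$ gives the structure sheaf of
the variety $\{R^2=0\}\times\gl_N$, which has rational singularities
\cite{KP}. So $H^0(F)$ is a quotient ring of $\OO$.

By lemma \ref{lem:filtration} and (\ref{eq:C}), $F$ is an iterated extension of
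the objects $U_wC$. Here $w$ runs over the permutations keeping the right ends
in order, taken in the lexicographic order of $(w(1),\ldots,w(n))$, quotients
first. Write $w=vu$, with $v$ a shuffle and $u\in S_n$. Then $U_uC$ is $C$
shifted by $t^{\ell(u)}$, and $C$ is an iterated extension of the
$U_{u'}\OO_X$ with $u'\in S_n$. So $F$ has one piece for each pair $(w,u')$,
namely $U_{vu'}\OO_X$ shifted by $t^{\ell(u)}$. All the pieces are in
$\DD^{\le0}$, by corollary \ref{cor:vanishing} with small
$\lambda_1<\cdots<\lambda_n<0$. On the support of the piece $(w,u')$ we have
$y_{w(j)w(j)}=c_j$, and the diagonal of $y$ is constant on the chords of
$vu'\pi_0$.

Call a piece {\dfn proper} if $vu'=w_\pi$ for some $\pi$. It is then a shift
of $G_\pi$, supported on the copy of $\hE_\pi$ in which the chord with left end
$w(j)$ has the value $c_j$. Suppose that a general point of this copy lies in
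the support of a piece $(w_1,u_1')$. Then $w_1(j)$ is an end of that same
chord, so $w_1(j)\ge w(j)$ for all $j$. If $w_1=w$, then
$vu_1'\pi_0=\pi$ forces $u_1'=u'$. So the copy lies in the support of no
earlier piece.

Our filtration gives a chain of ideals in $H^0(F)$. At a proper piece, the
quotient of consecutive ideals is all of the shifted $G_\pi$, since the kernel
is torsion and $G_\pi$ is torsion-free. On the corresponding copy of
$\hE_\pi$, the smaller ideal vanishes and the larger one does not, so $G_\pi$
injects into the ring of functions of that copy. Therefore the union of all
the copies has Hilbert series at least
$$ \sum_{u\in S_n}t^{\ell(u)}\ \sum_\pi\operatorname{Hilb}(G_\pi), $$
coefficient by coefficient. On the other hand its ring of functions is a
quotient of $\OO_\hE\otimes_{\CC[c]^{S_n}}\CC[c]$, where $\sum_jc_j^k$ acts on
$\OO_\hE$ as $\frac12\operatorname{Tr}y^k$. This ring has Hilbert series
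$\sum_ut^{\ell(u)}\sum_\pi\operatorname{Hilb}(J_\pi)$. Since
$J_\pi\subseteq G_\pi$, we conclude that $J_\pi=G_\pi$ for every $\pi$.

An extension of Cohen--Macaulay modules of the same dimension is
Cohen--Macaulay. Finally, (\ref{eq:DL}) gives $\sU_i(f^\vee)=t(\sT_if)^\vee$,
and (\ref{eq:K0}) gives $K_{\pi_0}=(a^3b)^{\binom n2}K_{\pi_0}^\vee$. Hence
$K(G_\pi)=(a^3b)^{\binom n2}t^{\ell(\pi)}K_\pi^\vee$.
\end{proof}

\end{document}
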